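# Near-Logarithmic Cost with Constant Length Slack in Planar Length-Constrained Network Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Length-constrained Steiner forest asks for a cheapest subgraph that joins each of $k$ vertex pairs by a path of length at most $h$. On planar graphs, the best known approximation with constant length slack has ratio $O(\log^5 k)$. We give a deterministic polynomial-time $O(\log k\,(\log\log k)^2)$ approximation with constant length slack. The ratio matches, up to $\log\log k$ factors, the best known for general graphs, where logarithmic slack is needed to obtain it.

We also show that LP-competitive algorithms cannot do much better. With length slack $\beta$, the natural relaxation has integrality gap $\Omega(\log k/\log(\beta\log k))$ on planar graphs. This holds for trees and forests, directed or undirected, and even for spanning trees. For undirected trees and $\beta\ge\log^2k$, the bound is tight and equals the gap on general graphs. A related construction gives a gap of $\Omega(\log k/\log\log k)$ for planar directed Steiner forest with no length constraints.

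## 1 Introduction

The input to a length-constrained network design problem is a graph $G=(V,E)$ with costs and lengths $c,l:E\to\mathbb Z_{\ge0}$, and a bound $h>0$. In **length-constrained Steiner forest (LC-SF)** we are also given pairs $(s_1,t_1),\dots,(s_k,t_k)$. We want a cheapest subgraph in which every pair has distance at most $h$ under $l$. **Length-constrained Steiner tree (LC-ST)** is the case where all $s_i$ equal a root $r$. The directed versions are **LC-DSF** and **LC-DST**.

An **$\alpha$ approximation with length slack $\beta$** joins every pair within length $\beta h$. Its cost is at most $\alpha\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the optimum for the bound $h$. It is **LP-competitive** if its cost is at most $\alpha$ times the value of the natural relaxation.

Hershkowitz, Huang, Jain and Korimilli [HHJK26] recently showed that on planar graphs all of these problems have polylogarithmic approximations with constant slack. For LC-SF their ratio is $O(\log^5k/\epsilon^2)$ with slack $1+\epsilon$. This is far from the single-source case, where $O(\log^{1+\epsilon}n)$ is known [HH25]. It is also far from general graphs with logarithmic slack, where $O(\log k)$ is known [GH26]. This suggests a first question.

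> *On planar graphs, can a multicommodity problem have constant length slack at essentially logarithmic cost?*

The LP-competitive algorithms of [HHJK26] and [CJ26] bound the planar integrality gaps from above by polylogarithms. We know of no superconstant lower bound for any of them, which leaves a second question.

> *Could rounding the natural relaxation give a constant approximation on planar graphs, at least with generous slack?*

| Problem | Graphs | Reference | Cost | Slack |
|---|---|---|---|---|
| LC-SF | general | [GH26] | $O(\log k)$ | $O(\log k)$ |
| LC-SF | planar | [HHJK26] | $O(\log^5k/\epsilon^2)$ | $1+\epsilon$ |
| LC-SF | planar | **Theorem 1.1** | $O(\log k\,(\log\log k)^2)$ | $O(1)$ |
| LC-DST, LP gap | planar | [HHJK26] | $O(\log^2k/\epsilon)$ | $1+\epsilon$ |
| All four, LP gap | planar | **Theorem 1.2** | $\Omega(\log k/\log\log k)$ | any $\mathrm{polylog}(k)$ |

### 1.1 Our Contributions

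We answer the first question positively.

**Theorem 1.1 (LC-SF).** *LC-SF on undirected planar graphs has a deterministic polynomial-time $O(\log k\,(\log\log k)^2)$ approximation with length slack $O(1)$.*

The second question has a negative answer. Define the *gap with slack $\beta$* as the worst ratio, over instances with at most $k$ pairs, between the cheapest solution with slack $\beta$ and the LP value for the bound $h$.

**Theorem 1.2 (Integrality gap).** *For every $\beta\ge1$, the gap with slack $\beta$ on planar graphs is $\Omega(\log k/\log(\beta\log k))$ for each of LC-ST, LC-SF, LC-DST and LC-DSF. This holds even when every vertex must be joined to a single root. For LC-ST and $\beta\ge\log^2k$, the gap is $\Theta(1+\log k/\log\beta)$, both on planar graphs and on general graphs.*

So the LP-competitive algorithms of [HHJK26] cannot be improved to constant ratios. With enough slack, planarity does not help the tree relaxation at all. For directed forests the obstruction needs no lengths.

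**Theorem 1.3 (Directed Steiner forest).** *The flow relaxation of directed Steiner forest has integrality gap $\Omega(\log k/\log\log k)$ on planar acyclic digraphs.*

Theorem 1.1 does not subsume the LC-SF result of [HHJK26]. Its slack is a large absolute constant instead of $1+\epsilon$, and it is not LP-competitive. Theorem 1.2 limits the relaxation and is not a hardness result. We leave open whether these problems have polynomial-time constant approximations with constant slack.

### 1.2 Overview and Intuition

#### 1.2.1 Length-Constrained Steiner Forest

Junction-tree algorithms lose logarithms in three places: decomposing the optimum into trees, finding a good tree, and covering all pairs greedily. We reduce the first loss to a constant and the third to $O(\log\log k)$.

**Covering terminals instead of pairs.** Give each terminal a *height*, roughly the logarithm of the cost of reaching its partner. A *tile* is a shallow rooted subgraph that pays a deposit for the largest height it may serve. If every terminal lies in some tile, the deposits pay for links that join all the pairs. The two ends of a pair need not share a tile. Sparse covers split the optimum into tiles with only constant overlap.

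**Stopping the greedy algorithm early.** Covering every terminal greedily loses a factor $\log k$. We do this once, and use the expensive result only as a backup. We cut the backup into cells at every cost scale, and give the leader of each cell a prize equal to the price of buying that cell. The prizes total $\mathrm{polylog}(k)\cdot\mathrm{OPT}$. A second greedy pass can therefore stop after losing $O(\log\log k)$, and the uncollected prizes pay to serve the remaining terminals. Each such terminal uses only one cell, so the slack stays constant.

**Finding a tile.** We use divide and conquer on shortest-path separators. Allowing an additive delay of $h/\log k$ per level would cost an extra factor $\log k$. We instead allow a delay proportional to the length that the optimal path travels in that level. These delays telescope, and only $O(\log\log k)$ length scales need separate treatment.

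#### 1.2.2 Integrality Gap

Take a grid with $L$ rows, whose vertical edges are free but slow and whose horizontal edges are costly but fast. The LP buys a $1/L$ fraction of every row. An integral solution must buy about one whole row.

Now join the rows end to end into a fast path, and substitute the whole grid for each horizontal edge, recursively. The same fractional solution works at every depth. An integral solution, however, must buy a new $\Omega(1/L)$ fraction of the edges at every depth.

### 1.3 Related Work

**Length constraints.** Marathe et al. [M+98] gave an $O(\log k)$ approximation with slack $O(\log k)$ for LC-ST. Our upper bound on the gap is their round-based clustering with larger clusters. Junction trees are due to Chekuri, Hajiaghayi, Kortsarz and Salavatipour [CHKS10].

Gholami and Hajiaghayi [GH26] round the multicommodity buy-at-bulk relaxation on general graphs. Their preprint has appeared in more than one version, and the table quotes the strongest bound. They also prove an $\Omega(\log k/\log\log k)$ gap for that relaxation using high-girth graphs. Our gap instances are planar and single-source. Charging Steiner forest purchases to well-separated terminals at each scale goes back to online algorithms such as [BC97].

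**Planar graphs.** The recursion in Section 4, including the device of halving a guess for the optimum, is that of Friggstad and Mousavi [FM23]. Chekuri and Jain [CJ26] adapted it to lengths. Buying shortcuts to separators is due to Hershkowitz and Huang [HH25] and was refined in [HHJK26]. We add the layering by length scale and the prize-collecting form.

Planar directed Steiner forest has an $O(\log^6k)$ approximation [CJ25]. A single level of our instance for Theorem 1.3 resembles the forced chain that [DSW26] use for directed multiflows.

## 2 Preliminaries

### 2.1 Notation

Logarithms are base 2, and we may assume that $k$ is larger than a fixed constant. We write $d_A(u,v)$ for the distance under $l$ in a subgraph $A$.

For an integer $j$, the *mixture weight* of an edge is
$$w_j(e)=c(e)/2^j+l(e)/h.$$
Let $\rho_j$ be the resulting distance in $G$. It is nonincreasing in $j$. A path of $w_j$-weight $O(1)$ has cost $O(2^j)$ and length $O(h)$. Throughout,
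$$\alpha:=\lceil\log k\cdot\log\log k\rceil.$$

### 2.2 Separators and Sparse Covers

**Lemma 2.1 ([LT79, Tho04]).** *Given a connected planar graph with nonnegative vertex weights and a rooted spanning tree, one can find in polynomial time three root paths of the tree whose removal leaves components of at most half the total weight.*

**Lemma 2.2 ([AGMW10]; see also [BLT14]).** *There is a constant $\kappa\ge1$ with the following property. Given a planar graph with nonnegative edge weights and $\Delta>0$, one can find in polynomial time induced subgraphs, called clusters, such that:*

1. *every ball of radius $\Delta$ lies in some cluster;*
2. *every vertex lies in at most $\kappa$ clusters;*
3. *each cluster has a center within distance $\kappa\Delta$ of all its vertices, measured inside the cluster.*

Edges of weight zero can be contracted before applying Lemma 2.2.

### 2.3 Linear Programming Relaxations

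Let $\mathcal P_i$ be the set of $s_i$–$t_i$ paths of length at most $h$. The relaxation used in [HHJK26] is
$$\min\sum_e c(e)x_e\quad\text{s.t.}\quad\sum_{P\in\mathcal P_i}f_{i,P}\ge1\ \ \forall i,\qquad\sum_{P\in\mathcal P_i:\,e\in P}f_{i,P}\le x_e\ \ \forall i,e,\qquad x,f\ge0.$$
Dropping the length bound gives the usual flow relaxation.

## 3 Length-Constrained Steiner Forest

This section proves Theorem 1.1. It uses the following single-source result, which we prove in Section 4.

**Proposition 3.1.** *There are a constant $C$ and a polynomial-time algorithm with the following guarantee. The input is a planar graph, a root $r$, at most $2k$ terminals with prizes $\pi\ge0$, and numbers $g,\gamma_0>0$. The output is a subgraph $A$ and a set $U_A$ of terminals, which includes $r$ if $r$ is a terminal. Every $v\in U_A$ has $d_A(r,v)\le13g$. For every tree $T\ni r$ with cost at most $\gamma_0$ and all root paths of length at most $g$,*
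$$\pi(U_A)-c(A)\ge\pi(V(T))-C\alpha\gamma_0.$$

### 3.1 Algorithm

**Step 1: Preprocessing.** If a pair has a path of cost $0$ and length at most $3h$, buy it and discard the pair. The *height* of any other pair is the least integer $j$ with $\rho_j(s_i,t_i)\le3$. Since $\rho_{j-1}(s_i,t_i)>3$, we have:

$$\text{a path of length at most }h\text{ joining a pair of height }j\text{ costs more than }2^{j-1}.\tag{1}$$

Scale the costs by a power of two so that the largest height is $J=\lceil\log k\rceil$. Then $\mathrm{OPT}>k/2$ by (1). For each pair of height at most $0$, buy a $w_0$-shortest path and discard the pair. These paths have length at most $3h$ and total cost at most $3k=O(\mathrm{OPT})$.

Joining every remaining pair by a $w_J$-shortest path costs at most $6k^2$ and has slack $3$. We will keep this solution if it is cheaper than the one built below. The analysis may therefore assume $\mathrm{OPT}\le6k^2$.

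Let $U$ be the set of endpoints of the remaining pairs, called *terminals*. The height $\mathrm{ht}(v)\in\{1,\dots,J\}$ of a terminal is the largest height of a pair containing it.

**Definition 3.2 (Tile).** A *$\lambda$-tile* consists of a subgraph $A$, a root $r\in V(A)$, a *class* $j\in\{0,\dots,\lceil\log(12k^2)\rceil\}$, and a set of terminals that it *serves*. Every served terminal $v$ must satisfy
$$\mathrm{ht}(v)\le j,\qquad d_A(r,v)\le\lambda h,\qquad\rho_j(r,v)\le\lambda.$$
The *price* of the tile is $c(A)+\alpha2^j$. The price of a family of tiles is the sum of their prices.

Given prizes $\pi$ on $U$ and a number $z>1$, the procedure $\mathrm{Greedy}(\pi,z)$ repeatedly selects the tile given by Lemma 3.4 below. After each selection it sets the prizes of the served terminals to zero. It stops when the remaining prize is at most $1/z$ of the initial total.

**Step 2: A backup.** Run $\mathrm{Greedy}$ with unit prizes and $z=4k$. The resulting family $\mathcal B$ serves all terminals.

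**Step 3: A second pass.** Use $\mathcal B$ to compute the prizes $\pi$ of Lemma 3.6. Starting afresh, run $\mathrm{Greedy}(\pi,\log^5k)$.

**Step 4: Repair and link.** Extend the tiles from Step 3 to serve all terminals, using Lemma 3.6. Buy these tiles and the links given by Lemma 3.7.

### 3.2 Finding Tiles

Set $\lambda_0=\kappa+1$ and $\lambda_1=13\lambda_0$.

**Lemma 3.3 (The optimum splits into tiles).** *There is a family of $\lambda_0$-tiles serving all terminals with $\sum2^j=O(\mathrm{OPT})$, where the sum is over the tiles and $j$ is the class. Each tile of class $j$ is a tree of cost at most $2^j$ whose root paths have length at most $\kappa h$.*

*Proof.* Apply Lemma 2.2 to an optimal solution $F$, with weights $l$ and $\Delta=h$. For each terminal $v$, take a pair of height $\mathrm{ht}(v)$ containing $v$. Its path in $F$ lies in the ball of radius $h$ around $v$, and hence in some cluster $Z$. Assign $v$ to $Z$. By (1), $2c(Z)>2^{\mathrm{ht}(v)}$.

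For each cluster $Z$ with an assigned terminal, let $j=\lceil\log(2c(Z))\rceil$. This is a valid class because $c(Z)\le6k^2$, and it is at least the height of every assigned terminal. Take a shortest-path tree of $Z$ under $l$ from its center. Its root paths have length at most $\kappa h$ and cost at most $2^j$, so their $w_j$-weight is at most $\lambda_0$. Finally, $\sum2^j\le4\sum_Zc(Z)\le4\kappa\cdot\mathrm{OPT}$. ∎

**Lemma 3.4 (A dense tile).** *Given prizes $\pi\ge0$ with $\pi(U)>0$, one can find in polynomial time a $\lambda_1$-tile whose ratio of price to served prize is $O(\alpha)\cdot\mathrm{OPT}/\pi(U)$.*

*Proof.* Try every root $r$ and class $j$. Call $v$ eligible if $\mathrm{ht}(v)\le j$ and $\rho_j(r,v)\le\lambda_0$. Run Proposition 3.1 on the eligible terminals with $g=\lambda_0h$, $\gamma_0=2^j$ and prizes $\tau\pi$. Here $\tau$ ranges over the powers of two between $\alpha2^j/\pi(U)$ and $2(C+1)\alpha2^j/\pi_{\min}$, where $\pi_{\min}$ is the least positive prize. Every output is a $\lambda_1$-tile. Return the one with the best ratio.

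By averaging, some tile $T$ from Lemma 3.3 has class $j$ and served prize $p$ with $2^j/p=O(\mathrm{OPT})/\pi(U)$. Consider its root and class, and the least power of two $\tau\ge(C+1)\alpha2^j/p$. The corresponding output satisfies
$$\tau\pi(U_A)-c(A)\ge\tau p-C\alpha2^j\ge\alpha2^j.$$
So its ratio is at most $\tau=O(\alpha2^j/p)$. ∎

**Lemma 3.5.** *$\mathrm{Greedy}(\pi,z)$ selects tiles of total price $O(\alpha(1+\log z))\cdot\mathrm{OPT}$.*

*Proof.* A step that lowers the remaining prize from $R$ to $R'$ has price at most $O(\alpha)\,\mathrm{OPT}\cdot(1-R'/R)$. For every step but the last, use $1-R'/R\le\ln(R/R')$. These terms sum to at most $\ln z$. For the last step, use $1-R'/R\le1$. ∎

### 3.3 Repairing a Partial Cover

**Lemma 3.6 (Repair).** *From $\mathcal B$ one can compute in polynomial time prizes $\pi$ with $\pi(U)=O(\log^5k)\cdot\mathrm{OPT}$ and the following property. Suppose a family of $\lambda_1$-tiles leaves a set $U'$ of terminals unserved. Then it can be extended in polynomial time to a family of $O(1)$-tiles serving all terminals, at additional price $O(\pi(U'))$.*

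*Proof.* Assign each terminal to one tile of $\mathcal B$ that serves it. Replace each tile by a tree of shortest-length paths from its root to its assigned terminals. Every path in such a tree has length at most $2\lambda_1h$.

**Cells.** Fix a level $i\in\{1,\dots,J\}$ and a tree $A\in\mathcal B$ of class at least $i$. Choose a maximal set $N$ of vertices of $A$ whose pairwise distances in $A$ under $c$ exceed $2^{i+1}$. A shortest-path forest from $N$ under $c$ splits $A$ into disjoint subtrees, which we call *level-$i$ cells*.

View $A$ as a continuous tree with edge lengths $c$. The balls of radius $2^i$ around $N$ are disjoint, and if $|N|\ge2$ each contains total cost at least $2^i$. Hence
$$|N|\le1+c(A)/2^i.\tag{2}$$
By maximality of $N$, any two vertices of a cell are joined inside it by a path of $w_i$-weight at most $\mu:=4+2\lambda_1$.

The *members* of a level-$i$ cell are the terminals in it that are assigned to $A$ and have height at least $i$. Discard cells without members. At level $0$, let every terminal form a cell by itself. Thus a terminal $v$ is a member of exactly one cell at each level $0,\dots,\mathrm{ht}(v)$. The *leader* of a cell is a member of largest height.

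**Prizes.** Give a level-$i$ cell $Y$ the value $c(Y)+\alpha2^i$. Let $\pi(v)$ be the total value of the cells led by $v$. By (2), the cells of any one level $i\ge1$ have total value at most $(\alpha+1)\,\mathrm{price}(\mathcal B)$. Level $0$ contributes at most $2k\alpha=O(\alpha)\cdot\mathrm{OPT}$. By Lemma 3.5, $\mathrm{price}(\mathcal B)=O(\alpha\log k)\cdot\mathrm{OPT}$. Therefore
$$\pi(U)=O(J\alpha^2\log k)\cdot\mathrm{OPT}=O(\log^5k)\cdot\mathrm{OPT}.$$

**The repair.** For each cell $Y$ whose leader $p$ lies in $U'$, do the following, where $i$ is the level of $Y$.

- **(a)** Create a tile of class $i$ with subgraph $Y$ and root $p$. It serves the members of $Y$ of height exactly $i$.
- **(b)** Consider the original tiles of class at least $i+1$ that originally serve some terminal $u$ with $\rho_{i+1}(p,u)\le2\mu$. If there are any, choose one of largest class $j$. Add to it $Y$ and a $w_{i+1}$-shortest $p$–$u$ path. Let it also serve the members of $Y$ of height at most $j$.

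Rule (a) creates a $\mu$-tile. Rule (b) attaches only at originally served terminals, so attachments never form chains. Since $j\ge i+1$, the enlarged tiles are $(\lambda_1+3\mu)$-tiles. The two rules add price $O(c(Y)+\alpha2^i)$, and these amounts sum to $O(\pi(U'))$.

It remains to check that every $v\in U'$ is now served. Let $H=\mathrm{ht}(v)$, and let $p_i$ be the leader of its level-$i$ cell for $0\le i\le H$. Then $p_0=v$, $\rho_i(v,p_i)\le\mu$ and $\mathrm{ht}(p_i)\ge H$.

If $p_H\in U'$, rule (a) at level $H$ serves $v$. Otherwise there is an $i<H$ with $p_i\in U'$ and $p_{i+1}\notin U'$. We have $\rho_{i+1}(p_i,p_{i+1})\le2\mu$, and a tile that serves $p_{i+1}$ has class at least $H\ge i+1$. So rule (b), applied to the level-$i$ cell of $v$, chooses a tile of class at least $H$. That tile serves $v$. ∎

### 3.4 Linking Tiles

**Lemma 3.7 (Linking).** *Let $\lambda=O(1)$, and suppose a family of $\lambda$-tiles serves all terminals. In polynomial time one can add paths of total cost $O(\log k)\sum2^j$, summed over the tiles, so that every pair is joined within length $O(h)$.*

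*Proof.* For each class $j$, apply Lemma 2.2 to $G$ with weights $w_j$ and $\Delta=4\lambda+6$. For a tile with root $r$ and class $j$, buy the following $w_j$-shortest paths.

- **(i)** Join $r$ to the center of every cluster for class $j$ that contains $r$.
- **(ii)** For each class $j'>j$, look for a terminal $u$ that is served by a tile of class $j'$ and has $\rho_j(r,u)\le\lambda+3$. If there is one, join $r$ to one such $u$.

This is $O(\log k)$ paths per tile, each of cost $O(2^j)$ and length $O(h)$. By (i), two roots of the same class $j$ at $\rho_j$-distance at most $\Delta$ are joined within length $O(h)$.

Consider a pair $(s,t)$. Let $s$ be served by a tile with root $r$ and class $j$, and let $t$ be served by a tile with root $r'$ and class $j'$. By symmetry assume $j\le j'$. The height of the pair is at most $\mathrm{ht}(s)\le j$, so $\rho_j(s,t)\le3$ and $\rho_j(r,t)\le\lambda+3$.

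If $j=j'$, then $\rho_j(r,r')\le2\lambda+3$, and the route $s,r,r',t$ has length $O(h)$.

If $j<j'$, then $t$ is a candidate in (ii). So $r$ was joined to some terminal $u$ served by a tile of class $j'$, say with root $r''$. Passing through $u$, $r$ and $t$ gives
$$\rho_{j'}(r'',r')\le\lambda+2(\lambda+3)+\lambda=\Delta.$$
Hence the route $s,r,u,r'',r',t$ has length $O(h)$. ∎

### 3.5 Proof of Theorem 1.1

By Lemma 3.5, Step 3 selects tiles of total price $O(\alpha\log\log k)\cdot\mathrm{OPT}$. The prize it leaves uncollected is at most $\pi(U)/\log^5k=O(\mathrm{OPT})$. So the repair adds price $O(\mathrm{OPT})$ and yields $O(1)$-tiles serving all terminals.

Since $\alpha\ge\log k$, the links cost at most a constant times the price of these tiles. The total cost is therefore
$$O(\alpha\log\log k)\cdot\mathrm{OPT}=O(\log k\,(\log\log k)^2)\cdot\mathrm{OPT}.$$
The slack is $O(1)$ by Lemma 3.7. Each greedy step serves a new terminal, so the running time is polynomial. ∎

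## 4 Prize-Collecting Length-Constrained Steiner Tree

This section proves Proposition 3.1. If $r$ is a terminal we serve it for free, so assume it is not. Set
$$D=\lceil\log2k\rceil+1,\qquad M=\lceil\log D\rceil,\qquad\delta_m=2^mg/D\quad(0\le m\le M).$$
Note that $\delta_M\ge g$ and $(M+1)D=O(\alpha)$.

### 4.1 Algorithm

A *subinstance* is a planar multigraph $H$ with root $r$ and terminals, in which each edge at $r$ has a nonnegative *release time*. The *arrival time* of a path from $r$ is its length plus the release time of its first edge. For a subgraph $A$, let $a_A(v)$ be the least arrival time of an $r$–$v$ path in $A$. Initially all release times are $0$.

The procedure $\mathrm{Solve}(H,\gamma)$ returns a subgraph and a set of served terminals. Its *profit* is the served prize minus the cost. It returns the most profitable of three candidates:

- the empty solution;
- $\mathrm{Solve}(H,\gamma/2)$, provided $\gamma>\gamma_0/k$;
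- the *split* built in Steps 1–4.

The initial call is $\mathrm{Solve}(G,\gamma_0)$.

**Step 1: A layered tree.** Let $V_m$ be the set of vertices within distance $2$ of $r$ under the weights $c/\gamma+l/\delta_m$, ignoring release times. Then $V_0\subseteq\dots\subseteq V_M$. Fix a shortest-path tree for each of these weight functions.

For $v\in V_M\setminus\{r\}$, let $m(v)$ be the least $m$ with $v\in V_m$. Give $v$ its parent edge from tree number $m(v)$. The parent lies in $V_{m(v)}$, so $m(\cdot)$ never increases toward the root. While $m(\cdot)$ is constant, we follow a single shortest-path tree. These edges therefore form a spanning tree of $H[V_M]$.

A root path of this tree has at most one stretch for each $m$. That stretch has cost at most $2\gamma$ and length at most $2\delta_m$. So every root path costs at most $2(M+1)\gamma$, and its part inside $V_m$ is a prefix of length at most $4\delta_m$.

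**Step 2: A separator.** Apply Lemma 2.1 to this tree, with weight $1$ on the terminals and $0$ elsewhere. Let $Q$ be the union of the three root paths $Q_1,Q_2,Q_3$.

**Step 3: Shortcuts.** For each $b\in\{1,2,3\}$ and each $m$, let $Q_{b,m}$ be the subpath of $Q_b$ on $V_m\setminus\{r\}$. Suppose $H$ has a path of cost at most $\gamma$ from $r$ to $Q_{b,m}$. Then buy a path from $r$ to $Q_{b,m}$ that costs at most $2\gamma$ and arrives no later than any such path. It can be found by rounding costs down to multiples of $\gamma/|V(H)|$ and applying dynamic programming.

Let $W$ be the union of $Q$ and these shortcuts. Then
$$c(W)\le12(M+1)\gamma.\tag{3}$$

**Step 4: Recursion.** Serve each terminal $v$ on $Q$ with $a_W(v)\le13g$. For each component $X$ of $H[V_M]-V(Q)$ that contains a terminal, form a subinstance $H_X$ on $X\cup\{r\}$ by contracting $Q$ into $r$. An edge from $u\in V(Q)\setminus\{r\}$ to $X$ gets release time $a_W(u)$. Edges already at $r$ keep their release times.

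The split consists of $W$ and the outputs of all the calls $\mathrm{Solve}(H_X,\gamma)$.

### 4.2 Cost and Length Analysis

Every new release time is realized by a path in $W$. By induction, the output $A$ of any call has $a_A(v)\le13g$ for each served terminal $v$. The parts of a split serve disjoint sets of terminals, so the profit of a split is at least the sum of the profits of its parts.

For a tree $T\ni r$, let $l_T(v)$ be the length of its root path to $v$, excluding the release time.

**Lemma 4.1.** *Let $H$ have $q$ terminals, where $1\le q<2^d$. Let $T\ni r$ be a tree in $H$ with $c(T)\le\gamma$ and $l_T(v)\le g$ for all $v\in V(T)$. Let $S$ be a set of terminals in $T$ such that*
$$a_T(v)+8l_T(v)+4d\delta_0\le13g\qquad\text{for all }v\in S.\tag{4}$$
*Then $\mathrm{Solve}(H,\gamma)$ has profit at least*
$$\pi(S)-24(M+1)\,d\,\big(c(T)+q\gamma_0/k\big).$$

*Proof.* We use induction on the recursion. If $c(T)\le\gamma/2$ and $\gamma>\gamma_0/k$, the candidate $\mathrm{Solve}(H,\gamma/2)$ suffices. Otherwise $\gamma\le2(c(T)+\gamma_0/k)$, and we analyze the split. By (3),
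$$c(W)\le24(M+1)\big(c(T)+\gamma_0/k\big).\tag{5}$$

Every vertex of $T$ lies in $V_M$. Let $u\ne r$ lie on both $T$ and $Q_b$, and let $m$ be least with $l_T(u)\le\delta_m$. Then $u\in V_m$, so $u$ lies on $Q_{b,m}$. The root path of $u$ in $T$ costs at most $\gamma$. Hence the shortcut to $Q_{b,m}$ arrives by time $a_T(u)$. From its endpoint we can walk along $Q_{b,m}$ to $u$, adding length at most $4\delta_m$. Either $m=0$ or $\delta_m<2l_T(u)$, so
$$a_W(u)\le a_T(u)+8l_T(u)+4\delta_0.\tag{6}$$
By (4) and (6), every terminal of $S$ on $Q$ is served.

Now fix a component $X$ containing a terminal. The parent edges in $T$ of the vertices of $V(T)\cap X$ form a tree $T_X$ in $H_X$. These trees are edge-disjoint for different $X$.

Let $v\in S\cap X$, and let $u$ be the last vertex of $Q$ on its root path in $T$. Then
$$l_{T_X}(v)=l_T(v)-l_T(u),\qquad a_{T_X}(v)\le a_T(v)+8l_T(u)+4\delta_0.$$
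The inequality follows from (6) if $u\ne r$, and is immediate if $u=r$. So $a+8l$ increases by at most $4\delta_0$, and (4) holds in $H_X$ with $d-1$ in place of $d$. Also, $H_X$ has $q_X\le q/2<2^{d-1}$ terminals.

Apply induction to each $H_X$ and subtract the cost (5). Since $\sum_Xc(T_X)\le c(T)$ and $\sum_Xq_X\le q$, the claimed bound follows. ∎

### 4.3 Proof of Proposition 3.1

In the initial call, $a_T(v)=l_T(v)\le g$ and $4D\delta_0=4g$. So (4) holds with $d=D$ for all terminals in $T$. Since $q\le2k$, Lemma 4.1 gives profit at least
$$\pi(V(T))-72(M+1)D\gamma_0=\pi(V(T))-O(\alpha)\gamma_0.$$

A chain of recursive calls contains at most $D$ splits and at most $\lceil\log k\rceil$ halvings. A call is determined by its sequence of splits and halvings together with any one of its terminals. Hence there are $O(k^3)$ calls, each taking polynomial time. ∎

## 5 Integrality Gaps

### 5.1 A Planar Lower Bound

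Fix an even $L\ge2$ and $\beta\ge1$. Set $h=4L^2$ and $K=2\lceil\beta\rceil h$.

**The construction.** We define graphs $G_d$, each with two *poles*. The graph $G_0$ is a single *costly* edge, of cost $1$ and length $0$.

For $d\ge1$, start with a grid on the vertices $(a,i)$, where $1\le a\le L$ and $0\le i\le K$. Its poles are $(1,0)$ and $(L,0)$, in that order.

- Vertical edges have cost $0$.
- The vertical edge between rows $a$ and $a+1$ has length $0$ if it lies in column $K$ and $a$ is odd, or if it lies in column $0$ and $a$ is even. All other vertical edges have length $1$.
- Each horizontal edge is replaced by a copy of $G_{d-1}$, called a *child*, with its first pole at the left endpoint.

By induction, $G_d$ is planar with both poles on the outer face. Its edges of length $0$ form a single path between the poles, which winds through the rows. We call this path the *snake*. It visits every vertex and contains every costly edge.

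The instance is $G_{2L}$, rooted at its first pole, with every other vertex a terminal. It has $N=(LK)^{2L}$ costly edges and at most $2N$ vertices.

**Lemma 5.1.** *The LP value is at most $N/L$.*

*Proof.* We claim that for $d\ge1$ and each vertex $v$ of $G_d$, there is a random walk from the first pole to $v$ that has length at most $2Ld$ and uses each costly edge with probability at most $1/L$.

Suppose first that $v=(a,i)$ is a grid vertex. Choose a uniformly random row. Walk along column $0$ to that row, cross its first $i$ children along their snakes, and then walk along column $i$ to $v$. The length is at most $2L$. Only children to the left of column $i$ are used, each with probability $1/L$.

Otherwise $d\ge2$, and $v$ is an internal vertex of a child whose first pole is some $(a,i)$. Walk to $(a,i)$ as above and continue inside the child by induction. That child lies to the right of column $i$, so the two parts use disjoint sets of costly edges. This proves the claim.

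For $d=2L$ the walks have length at most $h$. After erasing loops they give feasible flows for $x_e=1/L$ on costly edges and $x_e=1$ on all other edges. ∎

**Lemma 5.2.** *Every solution $F$ with slack $\beta$ costs at least $N/2$.*

*Proof.* Consider any copy $X$ of $G_d$ in the construction, with $d\ge1$. It meets the rest of the graph only at its poles, which lie in its column $0$. The vertex $(1,K)$ of $X$ has a root path in $F$ of length at most $\beta h$. After its last visit to a pole of $X$, this path stays in $X$ and runs from column $0$ to column $K$. It therefore crosses at least $K$ distinct children from pole to pole.

Lengths are integers, so at most $\beta h\le K/2$ of these crossings have positive length. A crossing of length $0$ uses the child's entire snake. So $F$ contains every costly edge of at least $K/2$ of the $LK$ children of $X$.

Let $u_d$ be the largest fraction of costly edges that $F$ omits from any copy of $G_d$. We have shown that $u_d\le(1-\frac1{2L})\,u_{d-1}$. Hence
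$$u_{2L}\le\Big(1-\frac1{2L}\Big)^{2L}<\frac12.\qquad∎$$

### 5.2 A Matching Upper Bound for Large Slack

**Lemma 5.3.** *On every undirected graph, the gap of LC-ST with slack $\beta\ge\log^2k$ is $O(1+\log k/\log\beta)$.*

*Proof.* Let $\Lambda$ be the LP value. If $\Lambda=0$, the flow paths are free, so assume $\Lambda>0$. Normalize every flow to have value $1$. Put $b=\lfloor\sqrt\beta\rfloor$, which is at least $64$ for large $k$. We proceed in rounds, with all terminals active at first.

Suppose $q$ terminals are active, and let $x'$ be the coordinatewise maximum of their flows. Its cost is at most $\Lambda$, and its total length is at most $qh$. It is also feasible for the undirected cut relaxation of Steiner tree, which has gap at most $2$ [GW95]. So there is a tree on the root and the active terminals of weight at most $4$ under $c/\Lambda+l/(qh)$. Buy it, at cost at most $4\Lambda$.

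An Euler tour of this tree from the root has length at most $8qh$. Group the active terminals by $\lfloor y/(bh)\rfloor$, where $y$ is the length of the tour up to the terminal's first visit. Group $0$ is represented by the root, and every other nonempty group by one of its terminals. Each terminal is within length $bh$ of its representative. Keep only the representing terminals active. There are at most $8q/b$ of them.

No terminal is active after $1+\log k/\log(b/8)$ rounds. This number is $O(1+\log k/\log\beta)$, and it is also at most $\log k$. Hence the slack is at most $b\log k\le\beta$. ∎

**Proof of Theorem 1.2.** Take the largest even $L$ with $2(8\lceil\beta\rceil L^3)^{2L}\le k$. If there is none, the claimed lower bound is a constant and is trivial. Otherwise $L=\Omega(\log k/\log(\beta\log k))$, and Lemmas 5.1 and 5.2 give a gap of at least $L/2$ for LC-ST.

For LC-DST, replace each edge by two opposite arcs. The LP value is then at most $2N/L$, and Lemma 5.2 applies to the underlying undirected graph of any solution. The forest problems contain the tree problems.

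For $\beta\ge\log^2k$ we have $\log(\beta\log k)=\Theta(\log\beta)$, so Lemma 5.3 matches the lower bound. ∎

### 5.3 Directed Steiner Forest

**Proof of Theorem 1.3.** Fix $L\ge2$ and let $N=L^L$. Take a directed path $a_1,b_1,\dots,a_N,b_N$. The arcs $a_ib_i$ cost $1$, and all other arcs of the instance cost $0$.

Split $\{1,\dots,N\}$ recursively into $L$ equal intervals, down to singletons. For each interval $I$ that is not a singleton, add a pair of new vertices $(s_I,t_I)$. For each child $[p,q]$ of $I$, add the arcs $s_Ia_p$ and $b_qt_I$. There are fewer than $N$ pairs.

The digraph is acyclic. Draw the path on a line, with the stars at the sources above it and the stars at the sinks below it. The star of a child fits between two consecutive arcs of its parent's star, or outside all of them. So the digraph is planar.

Each pair can send $1/L$ units of flow through each of its $L$ children. Hence the LP value is at most $N/L$.

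Sources have no incoming arcs, and sinks have no outgoing arcs. An $s_I$–$t_I$ path must therefore follow the main path through an entire child of $I$. So every feasible solution buys all costly arcs in some child of every non-singleton interval. As in Lemma 5.2, it omits at most a $(1-1/L)^L<1/2$ fraction of the costly arcs.

The gap is at least $L/2$. Taking the largest $L$ with $L^L\le k$ gives $\Omega(\log k/\log\log k)$. ∎
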